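\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{Span}

\title[The classification of $\Theta$-positive structures]{Invariant cones and the classification of $\Theta$-positive structures}
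\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Guichard and Wienhard which classifies $\Theta$-positive structures on real semisimple Lie groups. Representations of $\mathfrak{sl}_2(\RR)$ and the Iwasawa decomposition replace the general theory of invariant cones and the Cartan--Helgason theorem. The cones are constructed explicitly, in the same way for all the groups. The tables of real forms are needed only to name the groups that occur.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's total positivity in split real Lie groups \cite{Lusztig} and positivity in Hermitian Lie groups of tube type both start from convex cones that are invariant under a Levi subgroup. Guichard and Wienhard \cite{GW18} made such cones the definition of a $\Theta$-positive structure. They proved that the simple groups carrying such a structure form four families: the two just mentioned, the indefinite orthogonal groups, and four exceptional groups. Their detailed treatment of the theory is \cite{GW25}. The same families arise from the magical $\mathfrak{sl}_2$-triples of \cite{BCGGO}, where the correspondence is obtained by comparing the two classifications.

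The proof in \cite{GW18} is brief because it draws on three general results.
\begin{enumerate}
\item The weight spaces $\fu_\beta$ in the nilradical of a parabolic subalgebra are irreducible under the Levi subgroup; see Kostant \cite{Kostant10}.
\item An irreducible representation preserves a sharp convex cone exactly when a maximal compact subgroup fixes a nonzero vector; see Vinberg \cite{Vinberg}.
\item The existence of this vector can be read off from the highest weight, by the Cartan--Helgason theorem.
\end{enumerate}
The last two are used in the form given by Benoist \cite[Proposition~4.7]{Benoist}. The outcome is a condition on the Dynkin diagram, which is then compared with the list of real forms.

In this article we prove the classification without any of these three results. We keep the passage through the Dynkin diagram, but place it \emph{before} the question of existence. Necessary conditions come from the fact that a polynomial curve in a sharp cone has even degree, and from a connectedness argument. They leave only one nontrivial configuration of roots, of type $C$. There the cone can be written down from an identity in the three-dimensional representation of $\mathfrak{sl}_2(\RR)$. This gives the classification in terms of restricted roots (Theorem~\ref{thm:roots}), and the standard tables then supply the names of the groups.

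Several of the individual steps have classical origins. Contracting a cone onto an extreme weight space, and passing from a fixed vector to a cone by the Iwasawa decomposition, are standard devices for invariant cones; compare \cite{Vinberg,Benoist}. The connectedness argument is the usual proof of Kostant's transitivity theorem for root spaces \cite{Kostant75}. Sums of root vectors over orthogonal long roots, like our vector $e$, are familiar from tube domains \cite{KW}, and are used in \cite[Section~5]{GW25} to study the cones once these are known to exist. Here such a sum is what proves their existence.

\section{Two examples of invariant cones}

The two halves of the proof are modelled on the following examples.

\subsection{Binary forms}
Let $\SL(2,\RR)$ act on forms of degree $n$ in $x$ and $y$. A closed invariant cone which contains $x^n$ contains $|t|^{-n}(x+ty)^n$ for all $t\neq 0$. Letting $t\to\pm\infty$, we see that it contains $y^n$ and $(-1)^ny^n$. So the cone contains a line when $n$ is odd.

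\subsection{Symmetric matrices}
Let $\GL(n,\RR)^\circ$ act on symmetric matrices by $g\cdot M=gMg^t$. Up to positive scalars, the orbit of the elementary matrix $E_{11}$ is its $\SO(n)$-orbit. The matrix $e=E_{11}+\cdots+E_{nn}$ is fixed by $\SO(n)$, so this smaller orbit lies in the affine hyperplane $\operatorname{tr}(eM)=1$. Hence the orbit of $E_{11}$ generates a closed convex cone containing no line.

\section{$\Theta$-positivity}

\subsection{Root spaces and Levi subgroups}\label{sec:notation}
For the structure theory recalled in this subsection we refer to \cite[Chapters~VI and~VII]{Knapp}.

Let $G$ be a connected real semisimple Lie group with finite center. Let $\fg$ be its Lie algebra, $B$ the Killing form, and $\tau$ a Cartan involution with fixed subalgebra $\fk$. For the scalar product $\langle X,Y\rangle=-B(X,\tau Y)$, the adjoint of $\ad Z$ is $-\ad \tau Z$. Fix a Cartan subspace $\fa$, with restricted root system $\Sigma$, simple roots $\Delta$ and positive roots $\Sigma^+$. There is an orthogonal decomposition
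$$
\fg=\fg_0\oplus\bigoplus_{\alpha\in\Sigma}\fg_\alpha,\qquad \fg_0=\fm\oplus\fa,\qquad \fm=\fg_0\cap\fk,
$$
with $\tau\fg_\alpha=\fg_{-\alpha}$. We put $\fg_\gamma=0$ if $\gamma\notin\Sigma\cup\{0\}$. The multiplicity $\dim\fg_\alpha$ is constant on Weyl group orbits. The algebra $\fg$ is split when $\fm=0$, and then all multiplicities are one. If $\fg$ is simple and noncompact, then $\Sigma$ is irreducible, though possibly not reduced. Since $\fm$ acts by skew-symmetric operators,
\begin{equation}\label{eq:m}
[\fm,\fg_\alpha]=0\quad\text{whenever }\dim\fg_\alpha=1.
\end{equation}

Write $n(\gamma,\alpha)=2(\gamma,\alpha)/(\alpha,\alpha)$ for the Cartan integers. Every nonzero $Y\in\fg_\alpha$ can be rescaled so that $(Y,H_\alpha,-\tau Y)$ is an $\mathfrak{sl}_2$-triple, where $H_\alpha\in\fa$ acts on $\fg_\gamma$ by $n(\gamma,\alpha)$. We then call $Y$ \emph{normalized}.

Given $\Theta\subset\Delta$, let $\Sigma_L=\Sigma\cap\Span(\Delta-\Theta)$ and $\Sigma_L^+=\Sigma_L\cap\Sigma^+$. For $\beta\in\Theta$ set
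$$
\fl_\Theta=\fg_0\oplus\bigoplus_{\alpha\in\Sigma_L}\fg_\alpha,\qquad
\fu_\beta=\bigoplus_{\gamma\,\in\,\Sigma\cap(\beta+\Span(\Delta-\Theta))}\fg_\gamma .
$$
The connected subgroup $L_\Theta^\circ$ with Lie algebra $\fl_\Theta$ is the identity component of the Levi subgroup attached to $\Theta$, and it acts on $\fu_\beta$. The roots of $\fu_\beta$ are obtained by adding elements of $\Delta-\Theta$ to $\beta$. In particular
\begin{equation}\label{eq:lowest}
\fg_{\beta-\alpha}=0\quad\text{for all }\beta\in\Theta,\ \alpha\in\Sigma_L^+ .
\end{equation}

Put $\kappa(Y)=Y+\tau Y$. The Iwasawa decomposition of $L_\Theta^\circ$ reads
\begin{equation}\label{eq:iwasawa}
L_\Theta^\circ=K_\Theta\, A\, N^-_\Theta ,
\end{equation}
where $K_\Theta$, $A$ and $N_\Theta^-$ are the connected subgroups with Lie algebras
$$
\fk_\Theta=\fm\oplus\bigoplus_{\alpha\in\Sigma_L^+}\kappa(\fg_\alpha),\qquad \fa,\qquad \bigoplus_{\alpha\in\Sigma_L^+}\fg_{-\alpha}.
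$$

\subsection{The classification}
By a \emph{sharp cone} we mean a closed convex cone $c\neq\{0\}$ with $c\cap -c=\{0\}$. The cones we construct have nonempty interior, so it makes no difference whether this is also required.

\begin{definition}[\cite{GW18}]
The group $G$ has a \emph{$\Theta$-positive structure} if each $\fu_\beta$, $\beta\in\Theta$, contains a sharp cone invariant under $L_\Theta^\circ$.
\end{definition}

If $\beta$ is a root of a simple factor of $\fg$, then $\fu_\beta$ lies in this factor and the other factors act trivially on it. Thus $G$ has a $\Theta$-positive structure if and only if each simple factor has one with respect to its own part of $\Theta$. The condition is vacuous when that part is empty. The classification for semisimple groups is therefore the following statement, applied factor by factor. \emph{From now on $G$ is simple and $\Theta$ is nonempty.}

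\begin{theorem}[Guichard--Wienhard {\cite[Theorem~4.3]{GW18}}]\label{thm:main}
The pairs $(G,\Theta)$ for which $G$ has a $\Theta$-positive structure are exactly the following:
\begin{enumerate}
\item $\fg$ split, with $\Theta=\Delta$;
\item $\fg$ Hermitian of tube type and of real rank $r$, with $\Theta=\{\alpha_r\}$;
\item $\fg\cong\mathfrak{so}(p,q)$, $2\leq p<q$, with $\Theta=\{\alpha_1,\dots,\alpha_{p-1}\}$;
\item $\fg$ a real form of $F_4$, $E_6$, $E_7$ or $E_8$ with $\Sigma$ of type $F_4$, and $\Theta=\{\alpha_1,\alpha_2\}$.
\end{enumerate}
\end{theorem}

The simple roots are numbered as in \cite{Bourbaki}, so that in (2)--(4) the set $\Theta$ consists of the long ones. We first prove the theorem in a form which mentions only roots.

\begin{theorem}\label{thm:roots}
The group $G$ has a $\Theta$-positive structure if and only if one of the following holds:
\begin{enumerate}
\item[(I)] $\fg$ is split and $\Theta=\Delta$;
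\item[(II)] $\Sigma$ is of type $B_p$ $(p\geq2)$, $C_r$ $(r\geq2)$ or $F_4$, the long roots have multiplicity one, and $\Theta$ is the set of long simple roots.
\end{enumerate}
\end{theorem}

\subsection{Strings of root spaces}
The following lemma contains all the representation theory we need.

\begin{lemma}\label{lem:sl2}
Let $\alpha,\gamma\in\Sigma$, and let $Y\in\fg_\alpha$ be normalized.
\begin{enumerate}
\item[(a)] If $(\gamma,\alpha)>0$, then $\fg_\gamma=[Y,\fg_{\gamma-\alpha}]$.
\item[(b)] Let $X\in\fg_\gamma$ be nonzero and suppose that $\fg_{\gamma-\alpha}=0$. Then $n=-n(\gamma,\alpha)$ is nonnegative, $(\ad Y)^nX\neq0$ and $(\ad Y)^{n+1}X=0$.
\item[(c)] If $n=2$ in \textup{(b)}, then $\kappa(Y)$ commutes with $X+\frac12(\ad Y)^2X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the spaces $\fg_{\gamma+k\alpha}$, $k\in\mathbb{Z}$, is a module over the $\mathfrak{sl}_2$-triple of $Y$, and these are its weight spaces. In a finite-dimensional $\mathfrak{sl}_2$-module, vectors of positive weight lie in the image of the raising operator. This gives (a). In (b), $X$ is a lowest weight vector of weight $-n$, so it generates an irreducible module of dimension $n+1$.

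For (c), put $X'=\frac12(\ad Y)^2X$. We have $[\tau Y,X]=0$ and $[Y,X']=0$. The relation $[\tau Y,Y]=H_\alpha$ gives $[\tau Y,[Y,X]]=-2X$. Since $[Y,X]$ has weight zero, it then gives $[\tau Y,X']=-[Y,X]$. Hence $[Y+\tau Y,X+X']=0$.
\end{proof}

\begin{lemma}\label{lem:generate}
For $\beta\in\Theta$, the $\fl_\Theta$-module $\fu_\beta$ is generated by $\fg_\beta$.
\end{lemma}

\begin{proof}
We argue by induction on the height of a root $\gamma\neq\beta$ of $\fu_\beta$. As $(\gamma,\gamma)>0$, we have $(\gamma,\delta)>0$ for some $\delta\in\{\beta\}\cup(\Delta-\Theta)$. By Lemma~\ref{lem:sl2}(a), $\fg_\gamma=[\fg_\delta,\fg_{\gamma-\delta}]$. If $\delta=\beta$, then $\fg_{\gamma-\delta}\subset\fl_\Theta$ and we are done. Otherwise $\fg_\delta\subset\fl_\Theta$, and $\gamma-\delta$ is a root of $\fu_\beta$ of smaller height.
\end{proof}

\section{Proof of the classification}

\subsection{Consequences of an invariant cone}

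\begin{proposition}\label{prop:necessary}
Let $\beta\in\Theta$, and suppose that $\fu_\beta$ contains an $L_\Theta^\circ$-invariant sharp cone $c$. Then $\dim\fg_\beta=1$, and $n(\beta,\alpha)$ is even for every $\alpha\in\Sigma_L^+$.
\end{proposition}

\begin{proof}
We first find a nonzero vector in $c\cap\fg_\beta$. Since $\fl_\Theta$ is stable under $\tau$, the orthogonal complement of $c$ in $\fu_\beta$ is a proper $\fl_\Theta$-submodule. By Lemma~\ref{lem:generate} it does not contain $\fg_\beta$. So some $v\in c$ has a nonzero component $X$ in $\fg_\beta$. Choose $H\in\fa$ with $\beta(H)=0$ and $\alpha(H)=-1$ for $\alpha\in\Delta-\Theta$. Then $\Ad(\exp tH)v\to X$ as $t\to+\infty$, and therefore $X\in c$.

By Lemma~\ref{lem:sl2}(a), $[\fg_0,X']=\fg_\beta$ for every nonzero $X'\in\fg_\beta$. Hence the connected subgroup of $L_\Theta^\circ$ with Lie algebra $\fg_0$ has only open orbits in $\fg_\beta-\{0\}$. If $\dim\fg_\beta\geq2$, this set is connected and is thus a single orbit. Then $-X\in c$, which is impossible.

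Finally, let $\alpha\in\Sigma_L^+$ and let $Y\in\fg_\alpha$ be normalized. By \eqref{eq:lowest} and Lemma~\ref{lem:sl2}(b), the curve $P(t)=\Ad(\exp tY)X$ in $c$ is a polynomial of degree exactly $n=-n(\beta,\alpha)$. If $n$ were odd, the limits of $|t|^{-n}P(t)$ as $t\to\pm\infty$ would be opposite nonzero vectors of $c$.
\end{proof}

\subsection{The Dynkin diagram}\label{sec:dynkin}
Assume that $G$ has a $\Theta$-positive structure. We deduce from Proposition~\ref{prop:necessary} that (I) or (II) holds.

Suppose that $\Theta=\Delta$. Every indivisible root $\alpha$ is conjugate to a simple root, so $\fg_\alpha$ is a line. Then $2\alpha$ is not a root, since Lemma~\ref{lem:sl2}(a) would give $\fg_{2\alpha}=[\fg_\alpha,\fg_\alpha]=0$. By \eqref{eq:m}, $\fm$ commutes with all root spaces, and so it is a proper ideal of $\fg$. Thus $\fm=0$, which is (I).

Suppose that $\Theta\neq\Delta$. The Dynkin diagram is connected, so some $\beta\in\Theta$ is joined to some $\alpha\in\Delta-\Theta$. For any such pair, the integer $n(\beta,\alpha)\in\{-1,-2,-3\}$ is even. The edge is therefore double, with $\beta$ at its long end. A connected Dynkin diagram with a double edge is a chain of type $B$, $C$ or $F_4$, and it has only one such edge. Hence this is the only edge between $\Theta$ and $\Delta-\Theta$, and $\Theta$ is the set of long simple roots.

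The system $\Sigma$ is reduced. Otherwise it would be of type $BC$, and $2\alpha$ would be an element of $\Sigma_L^+$ with $n(\beta,2\alpha)=-1$. Finally, all long roots are conjugate to $\beta$, so they have multiplicity one. This is (II).

\subsection{Construction of the cones}\label{sec:cones}
When $\fu_\beta$ is a line, the connected group $L_\Theta^\circ$ preserves each of its half-lines. This settles case (I). In case (II) it settles every $\beta\in\Theta$ which is not joined to $\Delta-\Theta$. Indeed, for such a $\beta$ and for $\alpha\in\Sigma_L$, the vector $\beta+\alpha$ is longer than the long root $\beta$ and is not a root. So $\fu_\beta=\fg_\beta$ by Lemma~\ref{lem:generate}.

There remains, in case (II), the root $\beta$ at the long end of the double edge. The short simple roots form a chain $\delta_1,\dots,\delta_s$, with $\delta_1$ joined to $\beta$. Together with $\beta$ they are a basis of a root system of type $C_{s+1}$. We can thus write
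$$
\beta=2\eps_0,\qquad \delta_i=\eps_i-\eps_{i-1}\quad(1\leq i\leq s),
$$
where $\eps_0,\dots,\eps_s$ are orthogonal and of equal length. The roots in their span are the $\pm2\eps_i$ and the $\pm\eps_i\pm\eps_j$ with $i\neq j$. Moreover $\Sigma_L^+=\{\eps_j-\eps_i \mid i<j\}$.

Choose a nonzero $X_0\in\fg_\beta$ and normalized vectors $Y_i\in\fg_{\delta_i}$. Define
$$
X_i=\tfrac12(\ad Y_i)^2X_{i-1}\in\fg_{2\eps_i},\qquad e=X_0+\cdots+X_s\in\fu_\beta .
$$
Lemma~\ref{lem:sl2}(b) applies at each step with $n=2$, since $2\eps_{i-1}-\delta_i$ is not a root.

\begin{lemma}\label{lem:fixed}
The vector $e$ is fixed by $K_\Theta$.
\end{lemma}

\begin{proof}
Let $\fs$ be the centralizer of $e$ in $\fk_\Theta$. We show that $\fs=\fk_\Theta$.

The roots $2\eps_i$ are long, so $\fm\subset\fs$ by \eqref{eq:m}. By Lemma~\ref{lem:sl2}(c), $\kappa(Y_i)$ commutes with $X_{i-1}+X_i$. It also commutes with every other $X_j$, because $2\eps_j\pm\delta_i$ is then not a root. Hence $\kappa(Y_i)\in\fs$.

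Lemma~\ref{lem:sl2}(a) gives $\fg_{\delta_i}=[\fg_0,Y_i]=\RR Y_i+[\fm,Y_i]$. As $\kappa([Z,Y_i])=[Z,\kappa(Y_i)]$ for $Z\in\fm$, it follows that $\kappa(\fg_{\delta_i})\subset\fs$.

For $j>i+1$, the same lemma gives $\fg_{\eps_j-\eps_i}=[Y_j,\fg_{\eps_{j-1}-\eps_i}]$. If $Z\in\fg_{\eps_{j-1}-\eps_i}$, then $[\tau Y_j,Z]=0$, because $2\eps_{j-1}-\eps_i-\eps_j$ is not a root. Therefore
$$
\kappa([Y_j,Z])=[\kappa(Y_j),\kappa(Z)].
$$
By induction on $j-i$, we get $\kappa(\fg_\alpha)\subset\fs$ for all $\alpha\in\Sigma_L^+$.
\end{proof}

Let $Q$ be the closed convex hull of $\Ad(K_\Theta)X_0$. The group $K_\Theta$ acts by isometries and fixes $e$. So $Q$ is compact and lies in the affine hyperplane
$$
\{v\in\fu_\beta \mid \langle v,e\rangle=\langle X_0,X_0\rangle\},
$$
which does not contain $0$. Consequently $c_\beta=\RR_{\geq0}\,Q$ is a sharp cone.

The group $N_\Theta^-$ fixes $X_0$ by \eqref{eq:lowest}, and $A$ multiplies $X_0$ by positive scalars. By \eqref{eq:iwasawa}, the orbit $\Ad(L_\Theta^\circ)X_0$ is then contained in $c_\beta$. Thus $c_\beta$ is the smallest closed convex cone containing this orbit, and it is $L_\Theta^\circ$-invariant. It spans $\fu_\beta$ by Lemma~\ref{lem:generate}, so its interior is nonempty. This completes the proof of Theorem~\ref{thm:roots}. \qed

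\subsection{The four families}
To obtain Theorem~\ref{thm:main} it remains to name the algebras in (II). We quote the following from the table of restricted root systems and their multiplicities \cite[Chapter~X, Table~VI]{Helgason}. Apart from the complex simple algebras, where all multiplicities are two, and $\mathfrak{sp}(r,r)$, where long roots have multiplicity three, the real simple Lie algebras with $\Sigma$ of type $B$, $C$ or $F_4$ are:
\begin{center}
\begin{tabular}{ll}
$B_p$, $p\geq2$: & $\mathfrak{so}(p,q)$ with $q>p$;\\[2pt]
$C_r$, $r\geq2$: & the Hermitian algebras of tube type and real rank $r$;\\[2pt]
$F_4$: & $\mathfrak{f}_{4(4)}$, $\mathfrak{e}_{6(2)}$, $\mathfrak{e}_{7(-5)}$, $\mathfrak{e}_{8(-24)}$.
\end{tabular}
\end{center}
In all of these the long roots have multiplicity one. Hence (II) consists of cases (3) and (4) of Theorem~\ref{thm:main}, together with case (2) for $r\geq2$. Case (2) for $r=1$ is $\mathfrak{sl}_2(\RR)$ with $\Theta=\Delta$, which belongs to (I). Since (I) is case (1), Theorem~\ref{thm:main} is proved. \qed

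\begin{examples}
The construction of Section~\ref{sec:cones} gives back the familiar cones.
\begin{enumerate}
\item For $\Sp(2r,\RR)$ we have $s=r-1$, and $\fu_\beta$ is the space of symmetric $r\times r$ matrices. With suitable signs, the $X_i$ are the diagonal elementary matrices and $e$ is the identity. The set $Q$ consists of the positive semidefinite matrices of trace one.
\item For $\SO(p,q)$ we have $s=1$ and $\fu_\beta\cong\RR^{1,q-p+1}$. The vectors $X_0$ and $X_1$ are isotropic and $e$ is timelike. The set $Q$ is a round ball, and $c_\beta$ is the solid future cone.
\item For the four exceptional groups we have $s=2$, and $\fu_\beta$ has dimension $6$, $9$, $15$ or $27$. These cones are described in \cite{GW18} by Hermitian $3\times3$ matrices over $\RR$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$. The proof above does not need this description.
\end{enumerate}
\end{examples}

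\end{document}
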